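\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\level}{\operatorname{level}}
\newcommand{\thick}{\operatorname{\mathtt{thick}}}

\begin{document}

\title[Duality on the chain and cochain type levels]
{A short proof of duality on the chain and cochain type levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Kuribayashi's equalities between the chain and cochain type levels of a map, and of the bounds which accompany them. The chain complex of the path space serves as a dualizing module. The duality is verified by a Mayer--Vietoris argument and by removing homology classes of lowest degree one at a time. No bar or cobar construction, coderived category or spectral sequence is used.
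\end{abstract}

\maketitle

\section{Introduction}

This note concerns the main theorem of Kuribayashi's paper \cite{K}.

The \emph{level} of Avramov, Buchweitz, Iyengar and Miller \cite{ABIM} measures how many triangles are needed to obtain one object of a triangulated category from another. A map $f\colon X\to B$ with homotopy fibre $F_f$ has two differential graded (DG) modules to which this applies, namely $C^*(X)$ over $C^*(B)$ and $C_*(F_f)$ over $C_*(\Omega B)$. For simply-connected $B$, it is shown in \cite[Theorem 2.4]{K} that the level of either module with respect to its algebra equals the level of the other with respect to the ground field. The proof there combines the cobar model of a homotopy fibre \cite{A, FHT}, free models of cochain algebras, the coderived categories of \cite{LH} and the Eilenberg--Moore theorem \cite{EM}.

We prove the same theorem without any of these. The chain complex $P$ of the path space of $B$ is a module over $C_*(\Omega B)$ by concatenation and over $C^*(B)$ by the cap product, and the two actions commute strictly. A one-line formula then compares $C^*(X)$ with the $P$-dual of $C_*(F_f)$. It is a quasi-isomorphism when $X$ is a point, and hence always, by the Mayer--Vietoris argument. The case $X=B$ shows that the ground field is its own double dual. Removing homology classes one at a time extends this to $C_*(F_f)$, and the same step yields the bounds on the levels.

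We close the introduction with the sources of these ideas. The underlying duality is known. Dwyer, Greenlees and Iyengar \cite[Section 4]{DGI} deduce from the Rothenberg--Steenrod and Eilenberg--Moore constructions that each of $C^*(B)$ and $C_*(\Omega B)$ is the derived endomorphism algebra of the ground field over the other. Contravariant Koszul duality for DG modules is proved by Avramov \cite[Theorem 9.1]{Av} with twisted tensor products, and in greater generality by Fushimi \cite{Fu} with $t$-structures and weight structures. Either result gives another route to Kuribayashi's equalities, once $C^*(X)$ has been identified, as a module, with the Koszul dual of $C_*(F_f)$. Our Lemma \ref{lem:bottom} is an elementary case of the truncation technique of Keller and Nicol\'as \cite{KN}, and the finiteness step in Proposition \ref{prop:reflexive} parallels \cite[Section 3.2]{Fu}. Induction on the homology of the fibre goes back to Dwyer \cite{Dw}. Blumberg and Mandell \cite[Section 3]{BM} use the path space as a bimodule in the setting of ring spectra. Lemma \ref{lem:cap} is an instance of the fact that the shuffle map is a map of coalgebras \cite{EM}, and the telescope argument is Milnor's \cite{Mi}. Our contribution is the short argument that results from working with $P$ on both sides at once. It proves the topological identification and the duality together, and quotes neither.

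\section{Results}

Fix a field $\K$. Chains and cochains are normalized singular ones with coefficients in $\K$. Modules are right DG modules, signs follow the Koszul rule, and $\D(S)$ is the derived category of a DG algebra $S$. A graded vector space is \emph{locally finite} if it is finite dimensional in each degree.

Let $C$ be an object of a triangulated category $\T$. Put $\thick^0(C)=\{0\}$, and let $\thick^1(C)$ consist of the retracts of finite sums of shifts of $C$. For $n>1$, let $\thick^n(C)$ consist of the retracts of objects $M$ which fit in a triangle $M_1\to M\to M_2\to\Sigma M_1$ with $M_1\in\thick^{n-1}(C)$ and $M_2\in\thick^1(C)$. Then
\[
\level_{\T}^C(M)=\inf\{n\geq 0\mid M\in\thick^n(C)\}.
\]
Equivalently, $\thick^n(C)$ consists of the retracts of iterated extensions of $n$ finite sums of shifts of $C$, the bracketing being immaterial by the octahedral axiom; see \cite[Section 2.2]{BB} and \cite[2.2.1]{ABIM}. This description is self-dual. So a contravariant exact functor $G\colon\T\to{\mathcal U}$ satisfies
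\begin{equation}\label{eq:functor}
\level_{\mathcal U}^{G(C)}(G(M))\leq\level_{\T}^{C}(M).
\end{equation}

Let $B$ be a space with base point $b_0$. Write $PB$ for the contractible space of Moore paths ending at $b_0$, and $\pi\colon PB\to B$ for the fibration which takes the initial point. The homotopy fibre of $f\colon X\to B$ is $F_f=X\times_BPB$, with projections
\[
p\colon F_f\to X,\qquad q\colon F_f\to PB,\qquad \pi q=fp.
\]
The Moore loop space $\Omega B$ acts on $PB$ and $F_f$ from the right by concatenation; this is the holonomy action. The map $q$ is equivariant and $p$ is invariant. We set
\[
A=C_*(\Omega B),\qquad R=C^*(B).
\]
Thus $C_*(F_f)$ is an $A$-module, and $C^*(X)$ is an $R$-module through $f^*$. The field $\K$ is an $A$-module by the augmentation and an $R$-module by restriction to $b_0$.

As in \cite{K}, the spaces $B$ and $X$ in the next two theorems have the homotopy type of connected CW complexes and have locally finite cohomology.

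\begin{thm}[Kuribayashi]\label{thm:main}
For every map $f\colon X\to B$ with $B$ simply-connected,
\begin{align*}
&(1)\quad \dim H_*(X;\K)\ \geq\ \level_{\D(A)}^{A}(C_*(F_f))\ =\ \level_{\D(R)}^{\K}(C^*(X)),\\
&(2)\quad \dim H^*(F_f;\K)\ \geq\ \level_{\D(R)}^{R}(C^*(X))\ =\ \level_{\D(A)}^{\K}(C_*(F_f)).
\end{align*}
All of these numbers are allowed to be infinite.
\end{thm}

The equalities come from the following form of the duality.

\begin{thm}\label{thm:duality}
Let $B$ be simply-connected. There are contravariant exact functors $\D(A)\to\D(R)$ and $\D(R)\to\D(A)$, both written $M\mapsto M^\dagger$, such that for every map $f\colon X\to B$,
\[
C_*(F_f)^\dagger\cong C^*(X)\ \text{ in }\D(R),\qquad
C^*(X)^\dagger\cong C_*(F_f)\ \text{ in }\D(A).
\]
\end{thm}

Besides basic facts on singular homology and fibrations, we use only the following standard facts on modules over a DG algebra $S$; see \cite[Section 3]{Keller}. Every module admits a quasi-isomorphism to a module $I$ which is \emph{homotopically injective}, meaning that $\Hom_S(Z,I)$ is acyclic for each acyclic $Z$. Morphisms in $\D(S)$ are homotopy classes of module maps whenever the target is homotopically injective or the source is \emph{semifree}. The latter means that it is the union of submodules $0=L_0\subset L_1\subset\cdots$ with each $L_{j+1}/L_j$ a direct sum of shifts of $S$.

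Section 3 constructs the two functors and proves Theorem \ref{thm:duality}. Theorem \ref{thm:main} is deduced in Section 4.

\section{Proof of Theorem \ref{thm:duality}}

We start with the cap product. Let $f\colon X\to B$ be a map from an arbitrary space. For $u\in C^j(X)$ put $c_u=(up_*\otimes1)\Delta$, where $\Delta$ is the Alexander--Whitney diagonal of $C_*(F_f)$. On an $m$-simplex $\sigma$ of $F_f$,
\[
c_u(\sigma)=u(p\sigma[0,\dots,j])\;\sigma[j,\dots,m],
\]
which is read as zero if $j>m$. The assignment $u\mapsto c_u$ is a chain map $C^*(X)\to\Hom_\K(C_*(F_f),C_*(F_f))$. The cup product $uv=(u\otimes v)\Delta$ gives
\begin{equation}\label{eq:cap}
c_1=\mathrm{id},\qquad c_{uv}=(-1)^{|u||v|}c_vc_u.
\end{equation}

\begin{lem}\label{lem:cap}
One has $c_u(xa)=c_u(x)a$ for $x\in C_*(F_f)$ and $a\in A$.
\end{lem}

\begin{proof}
Let $\sigma$ be an $m$-simplex of $F_f$ and $\tau$ an $l$-simplex of $\Omega B$. The action is the shuffle product
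\[
\sigma\tau=\sum_w\pm\,\langle\sigma,\tau\rangle_w .
\]
Here $w$ runs over the lattice paths from $(0,0)$ to $(m,l)$ with unit steps to the right or upwards, and the sign is the parity of the number of squares below $w$. The term $\langle\sigma,\tau\rangle_w$ is the restriction of $(s,t)\mapsto\sigma(s)\tau(t)$ to the simplex of $\Delta^m\times\Delta^l$ spanned by the vertices of $w$.

Since $p$ is invariant, it sends the front $j$-face of this term to a degenerate simplex if one of the first $j$ steps of $w$ is vertical. Such terms are killed by $c_u$. If the first $j$ steps are horizontal, then $p$ sends the front face to $p\sigma[0,\dots,j]$. The back face is then $\langle\sigma[j,\dots,m],\tau\rangle_{w'}$, where $w'$ is the rest of the path, and $w'$ has the same sign as $w$. Summing over $w'$ gives $c_u(\sigma)\tau$.
\end{proof}

Take $f=\mathrm{id}_B$, so that $F_f=PB$, and put $P=C_*(PB)$. By \eqref{eq:cap} and Lemma \ref{lem:cap}, the rule $xr=(-1)^{|x||r|}c_r(x)$ for $r\in R$ makes $P$ a module over $A\otimes R$. Let $e\in P_0$ be the path of length zero at $b_0$. The augmentation $P\to\K$ is a quasi-isomorphism of $A$-modules, and $\K e\subset P$ is a quasi-isomorphism of $R$-modules.

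Choose a quasi-isomorphism $\iota\colon P\to I$ to a homotopically injective $A\otimes R$-module. Then $I$ is homotopically injective over $A$, because $\Hom_A(Z,I)\cong\Hom_{A\otimes R}(Z\otimes R,I)$ and $Z\otimes R$ is acyclic if $Z$ is. The same holds over $R$. For an $A$-module $M$ and an $R$-module $N$ define
\[
M^\dagger=\Hom_A(M,I),\qquad N^\dagger=\Hom_R(N,I).
\]
The other algebra acts through $I$, by $(gs)(x)=(-1)^{|s||x|}g(x)s$. These DG functors preserve acyclic modules, so they induce contravariant exact functors between $\D(A)$ and $\D(R)$.

The comparison map is
\[
\theta_f\colon C^*(X)\longrightarrow C_*(F_f)^\dagger,\qquad \theta_f(u)=\iota\,q_*\,c_u .
\]
It is a well-defined chain map by Lemma \ref{lem:cap}, and it is natural for maps over $B$. The identity $\pi q=fp$ gives $q_*c_{f^*r}=c_rq_*$ for $r\in R$. Hence $\theta_f$ is $R$-linear:
\[
\theta_f(u\cdot f^*r)=(-1)^{|u||r|}\iota\,q_*c_{f^*r}c_u
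=(-1)^{|u||r|}\iota\,c_rq_*c_u=\theta_f(u)\,r .
\]

\begin{prop}\label{prop:theta}
If $X$ has the homotopy type of a CW complex, not necessarily connected, then $\theta_f$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Call a space $X$ \emph{good} if $\theta_f$ is a quasi-isomorphism for every $f\colon X\to B$.

(a) \emph{Goodness is homotopy invariant.} If $h\colon X'\to X$ is a homotopy equivalence, so is its pullback $F_{fh}\to F_f$ along the fibration $p$. By naturality, $\theta_f$ is a quasi-isomorphism if and only if $\theta_{fh}$ is one. Thus $X$ is good if $X'$ is, and a homotopy inverse of $h$ gives the converse.

(b) \emph{A point is good.} Join its image to $b_0$ by a path $[0,1]\to B$. The argument in (a), applied to the two ends of $[0,1]$, lets us assume that the image is $b_0$. Then $F_f=\Omega B$, and $\theta_f\colon\K\to A^\dagger=I$ sends $1$ to $\iota(e)$, whose class is a basis of $H(I)$.

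(c) \emph{A disjoint union of good spaces is good.} Indeed, the source and the target of $\theta_f$ both turn disjoint unions into products.

(d) \emph{If $X=U\cup V$ with $U,V$ open and $U$, $V$, $U\cap V$ good, then $X$ is good.} For $W\subset X$ open, put $M_W=C_*(p^{-1}W)=C_*(F_{f|W})$. By the theorem on small simplices \cite[Proposition 2.21]{H}, both sequences
\[
M_{U\cap V}\to M_U\oplus M_V\to M_X,\qquad
C_*(U\cap V)\to C_*(U)\oplus C_*(V)\to C_*(X)
\]
have acyclic total complexes. The first consists of $A$-modules. Apply $\dagger$ to it and $\Hom_\K(-,\K)$ to the second. The total complexes remain acyclic, and the maps $\theta$ form a morphism between the two new sequences. The five lemma, applied to the resulting Mayer--Vietoris sequences, proves (d).

Now $0$-dimensional CW complexes are good by (b) and (c). A complex $X$ of dimension $n\geq1$ is covered by the union $U$ of its open $n$-cells and the complement $V$ of their centres. The spaces $U$, $V$ and $U\cap V$ are homotopy equivalent to complexes of dimension less than $n$. So $X$ is good by (a), (d) and induction.

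An arbitrary complex $X$ is homotopy equivalent to the telescope $\bigcup_{i\geq0}X^i\times[i,\infty)$ of its skeleta \cite[proof of Lemma 2.34]{H}. The part $T_i$ of the telescope lying over $(i-1,i+1)$ is homotopy equivalent to $X^i$. Apply (d) to $U=\coprod_{i\text{ even}}T_i$ and $V=\coprod_{i\text{ odd}}T_i$, whose intersection is $\coprod_iX^i\times(i,i+1)$. All three are good by (a) and (c), and therefore so is $X$.
\end{proof}

The next lemma treats both algebras together. Let $S$ be $A$ or $R$. We count degrees by lower indices for $A$-modules and by upper indices for $R$-modules, and write $h_n(M)$ for $H_n(M)$ or $H^n(M)$ accordingly. Put $\inf M=\inf\{n\mid h_n(M)\neq0\}$, which is $\infty$ for acyclic $M$. Let $\K[n]$ be the trivial module placed in degree $n$. Since $I$ is homotopically injective over $S$ and isomorphic to $\K$ in $\D(S)$,
\begin{equation}\label{eq:ext}
h_n(M^\dagger)\cong\Hom_{\D(S)}(M,\K[n]).
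\end{equation}
Simple connectivity of $B$ enters through the equalities $H_0(A)=\K=H^0(R)$ and $H^1(R)=0$.

\begin{lem}\label{lem:bottom}
Let $M$ be an $S$-module with $\inf M\geq n$. Then $\inf M^\dagger\geq n$, and passing to homology gives a bijection
\[
\Hom_{\D(S)}(M,\K[n])\longrightarrow\Hom_\K(h_n(M),\K).
\]
\end{lem}

\begin{proof}
Place $V=h_n(M)$ in degree $n$. A choice of representing cycles gives a module map $\alpha\colon V\otimes S\to M$ which is bijective on $h_i$ for $i\leq n$. Let $M_1$ be its mapping cone. The long exact sequence shows that $\inf M_1\geq n+1$; for $S=R$ this uses $H^{n+1}(V\otimes R)=V\otimes H^1(R)=0$.

Iterating, we obtain $M=M_0\subset M_1\subset\cdots$ with $\inf M_j\geq n+j$ and $M_{j+1}/M_j=\Sigma(V_j\otimes S)$, where $V_j$ lies in degree $n+j$. The union $M_\infty$ is acyclic. So $M$ is isomorphic in $\D(S)$ to $\Sigma^{-1}(M_\infty/M)$, a semifree module with a basis in degrees $\geq n$. Such a module has no non-zero map to $\K[i]$ for $i<n$. By \eqref{eq:ext}, $\inf M^\dagger\geq n$.

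For the second assertion consider the triangle
\[
\Sigma^{-1}M_1\xrightarrow{\ \beta\ }V\otimes S\xrightarrow{\ \alpha\ }M\longrightarrow M_1,
\]
and note that $\Hom_{\D(S)}(V\otimes S,\K[n])=\Hom_\K(V,\K)$. The map in question is composition with $\alpha$. It is injective because $\Hom_{\D(S)}(M_1,\K[n])=0$ by the first assertion.

Finally, let $\lambda\colon V\otimes S\to\K[n]$ be a morphism. As $h_n(\alpha)$ is injective, $h_n(\beta)=0$ and so $h_n(\lambda\beta)=0$. Since $\inf\Sigma^{-1}M_1\geq n$, the injectivity just proved applies to $\Sigma^{-1}M_1$ and gives $\lambda\beta=0$. Hence $\lambda$ factors through $\alpha$.
\end{proof}

Suppose that $n=\inf M$ is an integer. By the lemma, a non-zero linear form on $h_n(M)$ is induced by a morphism $M\to\K[n]$. Completing it, we get a triangle in $\D(S)$ and a short exact sequence
\begin{equation}\label{eq:remove}
M'\to M\to\K[n]\to\Sigma M',\qquad 0\to H(M')\to H(M)\to\K[n]\to0 .
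\end{equation}
Thus passing from $M$ to $M'$ removes exactly one homology class of lowest degree.

For an $A$-module $M$, let $\eta_M\colon M\to M^{\dagger\dagger}$ be the $A$-linear evaluation map, $\eta_M(x)(g)=(-1)^{|x||g|}g(x)$.

\begin{prop}\label{prop:reflexive}
Let $M$ be an $A$-module such that $\inf M>-\infty$ and $H(M^\dagger)$ is locally finite. Then $\eta_M$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Let $E(M)$ be the mapping cone of $\eta_M$. This is a DG functor of $M$ which preserves acyclic modules, so it induces an exact functor $E\colon\D(A)\to\D(A)$.

By Proposition \ref{prop:theta}, $\theta_{\mathrm{id}}\colon R\to P^\dagger$ is a quasi-isomorphism. It sends $1$ to $\iota$, so the composite
\[
P\xrightarrow{\ \eta_P\ }P^{\dagger\dagger}\xrightarrow{\ \theta_{\mathrm{id}}^\dagger\ }R^\dagger=I
\]
is $\iota$. Hence $\eta_P$ is a quasi-isomorphism. Since $P\cong\K$ in $\D(A)$, we have
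\[
E(\K)\cong0,\qquad \K^\dagger\cong R .
\]

Let $M$ be as in the statement. We may assume that it is not acyclic; put $n=\inf M$ and form the triangle \eqref{eq:remove}. Then $E(M')\cong E(M)$, because $E(\K)\cong0$. Moreover $M'$ again satisfies the hypotheses, because $H(\K^\dagger)\cong H^*(B)$ is locally finite. By Lemma \ref{lem:bottom} and \eqref{eq:ext}, the dual of $h_n(M)$ is $h_n(M^\dagger)$, so $h_n(M)$ is finite dimensional. Finitely many removals therefore increase $\inf M$ without changing $E(M)$.

Consequently, for each integer $m$ there is a module $N$ with $\inf N\geq m$ and $E(N)\cong E(M)$. Lemma \ref{lem:bottom}, used over $A$ and then over $R$, gives $\inf N^{\dagger\dagger}\geq m$. Hence $\inf E(M)=\inf E(N)\geq m$. As $m$ is arbitrary, $E(M)$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
Proposition \ref{prop:theta} gives $C_*(F_f)^\dagger\cong C^*(X)$. Since $H^*(X)$ is locally finite, Proposition \ref{prop:reflexive} applies to $C_*(F_f)$ and gives $C^*(X)^\dagger\cong C_*(F_f)^{\dagger\dagger}\cong C_*(F_f)$.
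\end{proof}

\begin{rem}
Taking homology in the last isomorphism gives $H_n(F_f)\cong\Hom_{\D(R)}(C^*(X),\K[n])$. This is the Ext form of the Eilenberg--Moore theorem for the homotopy fibre, obtained here as a consequence of the argument.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}

Let $g\colon Y\to B$ be a second map satisfying the hypotheses of Theorem \ref{thm:duality}. The two functors $\dagger$ exchange $C_*(F_f)$ with $C^*(X)$, and $C_*(F_g)$ with $C^*(Y)$. Applying \eqref{eq:functor} to each of them, we obtain
\[
\level_{\D(A)}^{C_*(F_g)}(C_*(F_f))=\level_{\D(R)}^{C^*(Y)}(C^*(X)).
\]
If $g$ is the inclusion of $b_0$, then $C_*(F_g)=A$ and $C^*(Y)=\K$, which gives the equality in (1). If $g=\mathrm{id}_B$, then $C_*(F_g)=P\cong\K$ in $\D(A)$ and $C^*(Y)=R$, which gives the equality in (2).

For the inequalities, we claim that every module $M$ over $S=A$ or $S=R$ satisfies
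\[
\level_{\D(S)}^{\K}(M)\leq\dim H(M).
\]
This is clear if $\dim H(M)$ is $0$ or $\infty$. Otherwise \eqref{eq:remove} gives $\dim H(M')=\dim H(M)-1$ and $\level_{\D(S)}^{\K}(M)\leq\level_{\D(S)}^{\K}(M')+1$, so the claim follows by induction. Homology and cohomology over a field have the same total dimension in $\mathbb N\cup\{\infty\}$. Hence the claim for the $R$-module $C^*(X)$ is the inequality in (1), and for the $A$-module $C_*(F_f)$ it is the inequality in (2). \qed

\end{document}
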